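\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand\cZ{{\mathcal Z}}
\DeclareMathOperator{\pos}{pos}

\title{On the chromatic number of a strong digraph\\ with no long bispindle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $B(k_1,k_2;k_3)$ be the union of three internally disjoint directed paths, two of lengths $k_1$ and $k_2$ from a vertex $x$ to a vertex $y$, and one of length $k_3$ from $y$ to $x$. Cohen, Havet, Lochet and Lopes conjectured that strongly connected digraphs with no subdivision of $B(k_1,k_2;k_3)$ have bounded chromatic number. We prove this conjecture with the bound $24\max\{k_1,k_2,k_3\}$, which is best possible up to a constant factor.

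For the cycle $C(k,\ell)$ with two blocks of lengths $k\ge \ell$, we show that a strongly connected digraph with no subdivision of $C(k,\ell)$ has chromatic number less than $12k+2\ell$. The best earlier bound was quadratic. This answers a question of Addario-Berry, Havet and Thomass\'e up to a constant factor.
\end{abstract}

\section{Introduction}

We study the subdivisions that a large chromatic number forces in a strongly connected (\emph{strong}, for short) digraph. Our digraphs are finite and have no loops or parallel arcs, but two opposite arcs are allowed. Paths and cycles are directed unless we say otherwise, and the \emph{length} $|P|$ of a path or cycle $P$ is its number of arcs. The chromatic number $\chi(D)$ of a digraph $D$ is that of its underlying graph. We call $D$ \emph{$H$-free} if no subdigraph of $D$ is a subdivision of $H$.

Gallai \cite{Ga} and Roy \cite{Ro} proved that every digraph $D$ has a path on $\chi(D)$ vertices. Bondy \cite{Bo} proved that a strong digraph $D$ with at least two vertices has a cycle of length at least $\chi(D)$. We consider two problems that grew out of Bondy's theorem.

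The first concerns the \emph{cycle with two blocks} $C(k,\ell)$, which is the union of two internally disjoint paths of lengths $k$ and $\ell$ with the same first vertex and the same last vertex. Addario-Berry, Havet and Thomass\'e \cite{AHT} asked whether, for $k+\ell\ge 4$, every $C(k,\ell)$-free strong digraph has chromatic number at most $k+\ell-1$. Cohen, Havet, Lochet and Nisse \cite{CHLN} gave the bound $O((k+\ell)^4)$. Kim, Kim, Ma and Park \cite{KKMP} lowered it to $2(2k-3)(k+2\ell-1)$ for $k\ge \ell$ and $k\ge 2$, and the best general bound has remained quadratic since. They also proved the bound $k+\ell$ for Hamiltonian digraphs, and showed that it is attained for $C(4,1)$. Zheng, Lu, Wang and Chen \cite{ZLWC} recently obtained $k+\ell-1$ for Hamiltonian digraphs when $k+\ell\ge 6$.

The second problem asks for both kinds of cycle at once. A \emph{$(p+q)$-bispindle} is the union of $p$ paths from a vertex $x$ to a vertex $y\ne x$ and $q$ paths from $y$ to $x$, all internally disjoint. We write $B(k_1,k_2;k_3)$ for the $(2+1)$-bispindle whose paths from $x$ to $y$ have lengths $k_1,k_2$ and whose path from $y$ to $x$ has length $k_3$. Cohen, Havet, Lochet and Lopes \cite{CHLL} constructed strong digraphs of arbitrarily large chromatic number that contain no $(3+0)$-bispindle and no $(2+2)$-bispindle. They conjectured that $B(k_1,k_2;k_3)$-free strong digraphs, on the other hand, have bounded chromatic number for all $k_1,k_2,k_3$. They proved this for $k_2=1$, with a bound that is quadratic for $B(k,1;1)$ and superexponential for $B(k,1;k)$. Al-Mniny and Ghazal \cite{AG} proved the conjecture for Hamiltonian digraphs, and the case $k_3=1$ is studied in \cite{Al}.

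Let $b(k_1,k_2,k_3)$ be the supremum of $\chi(D)$ over all $B(k_1,k_2;k_3)$-free strong digraphs $D$. Our main result proves the conjecture and gives the order of magnitude of this function.

\begin{theorem}\label{thm:bispindle}
Let $k_1,k_2,k_3$ be positive integers with maximum $k\ge 2$. Then
\[
k_1+k_2+k_3-2\le b(k_1,k_2,k_3)\le 24k-22.
\]
\end{theorem}

Together with the construction in \cite{CHLL}, this settles the question for all bispindles.

\begin{corollary}\label{cor:all}
Let $H$ be a $(p+q)$-bispindle with $p\ge q$ and $p\ge 1$. The $H$-free strong digraphs have bounded chromatic number if and only if $p\le 2$ and $q\le 1$.
\end{corollary}

Let $t(k,\ell)$ be the supremum of $\chi(D)$ over all $C(k,\ell)$-free strong digraphs $D$. As $B(k,\ell;1)$ contains $C(k,\ell)$, Theorem~\ref{thm:bispindle} already shows that $t(k,\ell)=\Theta(k+\ell)$. A direct argument gives a smaller constant.

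\begin{theorem}\label{thm:twoblock}
Let $k\ge \ell\ge 1$ and $k\ge 2$. Then
\[
k+\ell-1\le t(k,\ell)\le 12k+2\ell-14.
\]
\end{theorem}

Our starting point is the method used by Gerbner, Keszegh, Palmer and Patk\'os \cite{GKPP} to count the cycles of a digraph with restricted cycle lengths. They label each vertex with the length of a longest path ending there. An arc along which the label does not increase must return to that path, so the restriction on cycles controls such arcs. In our setting, paths and cycles may be arbitrarily long. We therefore fix a vertex $r$, choose an extremal family of long cycles through $r$, and measure path lengths only up to this family. The excluded subdivision then bounds the labels of all the neighbors of $r$, and this turns out to be enough. Because we need a proper coloring, we use the labeling in its forest form, which is known from the work on paths with two blocks \cite{AHT,EK}.

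Some other ingredients also have predecessors. Strong subdigraphs are contracted in \cite{CHLL,KKMP}, and families of long cycles that meet in short paths appear in \cite{CHLL}. Crossing chords are used in \cite{AG,KKMP}. Coloring the even and odd levels of a graph separately goes back to Wagner \cite{Wa}.

\section{Bispindles}\label{sec:bispindles}

For vertices $u,v$ of a path or cycle $Z$, we write $Z[u,v]$ for the subpath from $u$ to $v$, which is a single vertex if $u=v$. We write $P+Q$ for the concatenation of $P$ and $Q$. If $A\subseteq V(D)$, then $D/A$ is obtained by identifying the vertices of $A$, deleting loops and merging parallel arcs. An \emph{ear} of a subdigraph $\Gamma$ is a path of length at least $2$ that meets $\Gamma$ exactly in its two ends, or a cycle that meets $\Gamma$ in exactly one vertex, which we regard as both its ends. The vertices of an ear outside $\Gamma$ are its \emph{internal} vertices.

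We first prove three lemmas that serve both theorems. The first provides the labels.

\begin{lemma}\label{lem:labels}
Let $D$ be a strong digraph and let $X\subseteq V(D)$ be non-empty. For each $v\notin X$ we can choose a path $P_v$ from $v$ to $X$, with only its last vertex in $X$, so that the following hold for $p(v)=|P_v|$.

\textbf{(a)} If $w\notin X$ lies on $P_v$, then $P_w$ is the part of $P_v$ that starts at $w$.

\textbf{(b)} If $uv$ is an arc of $D-X$, then $p(u)\ne p(v)$.
\end{lemma}

\begin{proof}
A system of paths satisfying \textbf{(a)} is the same as a spanning forest of in-trees whose set of roots is $X$. Such a forest exists since $D$ is strong. Choose one that maximizes $\sum_{v\notin X} p(v)$.

Call an arc $uv$ of $D-X$ \emph{good} if $p(u)>p(v)$, and \emph{bad} otherwise. Let $uv$ be bad. If $u$ is not on $P_v$, then we can replace the arc of the forest that leaves $u$ by $uv$. This gives another forest of the same kind, in which $p(u)$ is larger and no label is smaller; a contradiction. Hence $u$ lies on $P_v$, and so $p(u)<p(v)$.
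\end{proof}

In the next two lemmas, $H$ is either $B(k,k;k)$ or $C(k,\ell)$, where $k\ge 2$.

\begin{lemma}\label{lem:contract}
If $D$ is strong and $H$-free, $A$ is non-empty and $D[A]$ is strong, then $D/A$ is strong and $H$-free.
\end{lemma}

\begin{proof}
Clearly $D/A$ is strong. Let $r$ be the vertex that replaces $A$, and suppose $D/A$ contains a subdivision $H'$ of $H$. Then $r\in V(H')$, as $D$ is $H$-free. Reversing all arcs if necessary, we may assume that in $H'$ the vertex $r$ has at most one entering arc and one or two leaving arcs. Choose corresponding arcs in $D$. Let $a\in A$ be the head of the entering arc, or any vertex of $A$ if there is no such arc. Let $T$ be a spanning out-tree of $D[A]$ with root $a$.

Replace $r$ by the union of the paths of $T$ from $a$ to the tails of the leaving arcs. If there is no entering arc, keep these paths only from their last common vertex on. The result is a subdivision of $H'$ in $D$; a contradiction.
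\end{proof}

The third lemma reduces the coloring problem to a problem about a single vertex.

\begin{lemma}\label{lem:reduction}
Let $c,m\ge 1$. Suppose that for every $H$-free strong digraph $D$ and every $r\in V(D)$ there is a strong subdigraph $\Gamma$ containing $r$ such that

\textbf{(a)} $\chi(D[V(\Gamma)\setminus\{r\}])\le c$, and

\textbf{(b)} every ear of $\Gamma$ that starts or ends at $r$ has at most $m$ internal vertices.

\noindent Then every $H$-free strong digraph has chromatic number at most $2(c+2m)$.
\end{lemma}

\begin{proof}
We first show that for every $H$-free strong digraph $D$ and every $r\in V(D)$, there is a set $S\subseteq V(D)\setminus\{r\}$ such that
\begin{equation}\label{eq:S}
S \text{ contains all neighbors of } r,\quad D[S\cup\{r\}] \text{ is strong},\quad \chi(D[S])\le c+2m.
\end{equation}
Take $\Gamma$ as in the statement and apply Lemma~\ref{lem:labels} with $X=V(\Gamma)$. If $w\notin X$ is an out-neighbor of $r$, then $rw+P_w$ is an ear of $\Gamma$ with $p(w)$ internal vertices, so $p(w)\le m$. Let $S^+$ be the set of internal vertices of all these ears. By Lemma~\ref{lem:labels}, the labels on $S^+$ lie in $\{1,\dots,m\}$ and form a proper coloring of $D[S^+]$.

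The same argument with all arcs reversed gives a set $S^-$ with $\chi(D[S^-])\le m$. It is a union of sets of internal vertices of ears of $\Gamma$, and it contains every in-neighbor of $r$ outside $\Gamma$. Adding ears to $\Gamma$ keeps it strong, so $S=(V(\Gamma)\setminus\{r\})\cup S^+\cup S^-$ satisfies \eqref{eq:S}.

Now let $D$ be any $H$-free strong digraph, and let $A_0=S_0$ consist of one vertex. Suppose that $A_i\ne V(D)$ and that $D[A_i]$ is strong. By Lemma~\ref{lem:contract}, we can apply \eqref{eq:S} to $D/A_i$ and the vertex that replaces $A_i$. Call the resulting set $S_{i+1}$ and put $A_{i+1}=A_i\cup S_{i+1}$. Then $D[A_{i+1}]$ is strong, and $S_{i+1}$ is non-empty because $D$ is connected.

This process partitions $V(D)$ into levels $S_0,S_1,\dots$, each of chromatic number at most $c+2m$. All neighbors of $S_i$ lie in $A_{i+1}$, so no arc joins $S_i$ and $S_j$ when $j\ge i+2$. We use one set of $c+2m$ colors on the even levels and another on the odd levels.
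\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bispindle}]
A subdivision of $B(k_1,k_2;k_3)$ has at least $k_1+k_2+k_3-1$ vertices. The complete digraph on $k_1+k_2+k_3-2$ vertices therefore gives the lower bound.

For the upper bound, call a subdivision of $B(k,k;k)$ a \emph{long bispindle}. A long bispindle is also a subdivision of $B(k_1,k_2;k_3)$, so it is enough to apply Lemma~\ref{lem:reduction} with $H=B(k,k;k)$. Let $D$ be a strong digraph with no long bispindle and let $r\in V(D)$. We construct $\Gamma$ as a union of cycles through $r$.

For cycles $Z,Z'$, let $Z\cap Z'$ be the digraph formed by their common vertices and common arcs. Two cycles $Z,Z'$ through $r$ are \emph{compatible} if $Z\cap Z'$ is a path, possibly just $r$, and each of $Z,Z'$ has at least $k$ arcs outside this path. For compatible cycles we have
\begin{equation}\label{eq:short}
|Z\cap Z'|\le k-1,
\end{equation}
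as otherwise $Z\cup Z'$ is a long bispindle.

A \emph{flower} is a possibly empty set of pairwise compatible cycles through $r$, each of length at least $3k-2$. Choose a flower $\cZ$ with as many cycles as possible and, subject to this, with the largest sum of lengths. Let $\Gamma$ be the union of $r$ and the cycles in $\cZ$. It is strong.

A vertex $v\ne r$ of a cycle $Z\in\cZ$ is \emph{early} if $|Z[r,v]|\le k-1$, \emph{late} if $|Z[v,r]|\le k-1$, and \emph{middle} otherwise. No vertex is both early and late on $Z$, since $|Z|>2k-2$. From \eqref{eq:short} we get the following.

\begin{observation}\label{obs:common}
Suppose $v\neq r$ lies on two different cycles $Z,Z'\in\cZ$. Then either $v$ is early on both and $Z[r,v]=Z'[r,v]$, or $v$ is late on both and $Z[v,r]=Z'[v,r]$.
\end{observation}

Thus the type of a vertex does not depend on the cycle, and a middle vertex lies on only one cycle of $\cZ$. If $v$ is early or middle, then the path $Z[r,v]$ is the same for all $Z\in\cZ$ through $v$. We denote this path by $Q_v$ and call $\pos(v)=|Q_v|$ the \emph{position} of $v$. We let $Q_r$ be the single vertex $r$, and put $\pos(r)=0$.

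Reversing all arcs preserves long bispindles and flowers, and exchanges early and late vertices. So each statement below also holds with all arcs reversed. The first claim says that positions behave like lengths of longest paths.

\begin{claim}\label{clm:reroute}
Let $x$ be $r$ or an early vertex, and let $y$ be an early or middle vertex that is not on $Q_x$. If $R$ is a path from $x$ to $y$ that meets $\Gamma$ in no other vertex, then $\pos(x)+|R|\le \pos(y)$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that the path $Q=Q_x+R$ is longer than $Q_y$. For every $Z\in\cZ$ through $y$, put $Z^*=Q+Z[y,r]$. This is a cycle. Indeed, suppose a vertex $w\neq r$ lies on both $Q_x$ and $Z[y,r]$. Then $w$ is early and $y$ lies on $Z[r,w]=Q_w$, which is a part of $Q_x$; a contradiction.

Replace each such $Z$ by the longer cycle $Z^*$. We check that any two cycles of the new family are compatible. If $Z,Z'\in \cZ$ are different and both contain $y$, then the path $Z\cap Z'$ contains $Q_y$. Replacing $Q_y$ by $Q$ in it gives $Z^*\cap Z'^*$, and the arcs outside the intersection do not change.

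Now suppose that $Z\in\cZ$ contains $y$ and $W\in\cZ$ does not. Then $Q\cap W=Q_x\cap W$. By Observation~\ref{obs:common}, this is a path of length at most $k-1$ that starts at $r$. The part of the path $Z\cap W$ that follows $r$ ends before $y$. Hence $Z[y,r]\cap W$ is the part of $Z\cap W$ that ends at $r$, and it also has length at most $k-1$. So $Z^*\cap W$ is a path through $r$ of length at most $2k-2$. Both $Z^*$ and $W$ have length at least $3k-2$, so each has at least $k$ arcs outside this path.

We have obtained a flower with the same number of cycles as $\cZ$ and a larger sum of lengths; a contradiction.
\end{proof}

\begin{claim}\label{clm:ears}
Every ear of $\Gamma$ that starts or ends at $r$ has at most $3k-4$ internal vertices.
\end{claim}

\begin{proof}[Proof of Claim]
By symmetry it is enough to consider an ear $R$ from $r$ to a vertex $y$ of $\Gamma$. Suppose that $|R|\ge 3k-2$. If $y\ne r$, let $Z\in\cZ$ be a cycle through $y$. We distinguish two cases.

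\textit{Case 1}. The vertex $y$ is early or middle. Claim~\ref{clm:reroute} with $x=r$ gives $\pos(y)\ge |R|\ge k$. So $y$ is middle, and $R$, $Z[r,y]$ and $Z[y,r]$ form a long bispindle; a contradiction.

\textit{Case 2}. The vertex $y$ is late or $y=r$. Put $Z^*=R+Z[y,r]$ if $y$ is late, and $Z^*=R$ if $y=r$. This is a cycle through $r$ of length at least $3k-2$. By Observation~\ref{obs:common}, it meets each cycle of $\cZ$ in a path of length at most $k-1$ that ends at $r$. Therefore $\cZ\cup\{Z^*\}$ is a flower with more cycles than $\cZ$; a contradiction.
\end{proof}

It remains to color the vertices of $\Gamma$. We first look at the arcs between different cycles.

\begin{claim}\label{clm:between}
Let $xy$ be an arc of $D$, where $x$ and $y$ are middle vertices on different cycles of $\cZ$. Then $\min\{\pos(x),\pos(y)\}\le 2k-2$ and $\pos(x)\ne\pos(y)$.
\end{claim}

\begin{proof}[Proof of Claim]
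Let $x$ lie on $Z$ and $y$ on $Z'$, and let $Z\cap Z'$ be a path from $v$ to $u$. Put $a=|Z[r,u]|$ and $a'=|Z[v,r]|$. By \eqref{eq:short} we have $a+a'\le k-1$.

If both $\pos(x)$ and $\pos(y)$ are at least $a+k$, then the paths
\[
Z[u,x]+xy,\qquad Z'[u,y],\qquad Z'[y,u]
\]
form a long bispindle. (The third has length at least $k$ because $y$ is not late.) Hence $\min\{\pos(x),\pos(y)\}\le a+k-1\le 2k-2$.

Now suppose that $\pos(x)=\pos(y)=j$. Then $k\le j\le a+k-1$. Consider the paths
\[
Z[x,v],\qquad xy+Z'[y,v],\qquad Z[v,x].
\]
The first two have length at least $3k-2-j-a'\ge 2k-1-(a+a')\ge k$, and the third has length at least $j\ge k$. They form a long bispindle; a contradiction.
\end{proof}

\begin{claim}\label{clm:color}
We have $\chi(D[V(\Gamma)\setminus\{r\}])\le 6k-3$.
\end{claim}

\begin{proof}[Proof of Claim]
We split the vertices into four classes and use a separate set of colors on each.

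Suppose that $xy$ is an arc between early vertices of the same position. Then $y$ is not on $Q_x$, and Claim~\ref{clm:reroute} with $R=xy$ gives a contradiction. So the positions color the early vertices properly with $k-1$ colors. By symmetry, $k-1$ colors suffice for the late vertices.

Different middle vertices on the same cycle have different positions. By Claim~\ref{clm:between}, the positions therefore color the middle vertices of position at most $2k-2$ properly. This takes another $k-1$ colors.

The last class consists of the middle vertices of position at least $2k-1$. By Claim~\ref{clm:between}, no arc joins two of them on different cycles, so we may treat each $Z\in\cZ$ separately. Let $U$ be the set of middle vertices of $Z$ whose positions lie in a given residue class modulo $k$. Then $|Z[u,w]|\ge k$ for all distinct $u,w\in U$. This also holds when $Z[u,w]$ passes through $r$, since $u$ and $w$ are middle.

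Suppose that two arcs of $D[U]$ cross, that is, they have four distinct ends that alternate around $Z$. Their tails are consecutive among these four vertices. So we can name the ends $x_1,x_2,x_3,x_4$, in their cyclic order on $Z$, in such a way that the arcs are $x_1x_3$ and $x_2x_4$. Then
\[
x_1x_3+Z[x_3,x_4],\qquad Z[x_1,x_2]+x_2x_4,\qquad Z[x_4,x_1]
\]
form a long bispindle; a contradiction. Hence the underlying graph of $D[U]$ is outerplanar, and so it is $3$-colorable. The $k$ residue classes need at most $3k$ colors together, and the total is at most $3(k-1)+3k$.
\end{proof}

By Claims~\ref{clm:ears} and~\ref{clm:color}, Lemma~\ref{lem:reduction} applies with $c=6k-3$ and $m=3k-4$. It gives the upper bound $2(6k-3+6k-8)=24k-22$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
If $p\le 2$ and $q\le 1$, then for large $k$ every subdivision of $B(k,k;k)$ contains a subdivision of $H$, and Theorem~\ref{thm:bispindle} applies. Otherwise every subdivision of $H$ contains a $(3+0)$-bispindle or a $(2+2)$-bispindle. The strong digraphs of \cite{CHLL} described in the introduction contain neither, so they are $H$-free.
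\end{proof}

\section{Cycles with two blocks}\label{sec:twoblock}

When no path back is required, we can work with cycles that share only the vertex $r$. To color a single cycle we use the following result.

\begin{theorem}[Kim, Kim, Ma and Park \cite{KKMP}]\label{thm:ham}
Let $k,\ell$ be positive integers with $k+\ell\ge 3$. Every $C(k,\ell)$-free digraph with a Hamiltonian cycle has chromatic number at most $k+\ell$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:twoblock}]
The complete digraph on $k+\ell-1$ vertices gives the lower bound.

For the upper bound, let $D$ be a $C(k,\ell)$-free strong digraph and let $r\in V(D)$. As $k\ge\ell$, no two internally disjoint paths of length at least $k$ in $D$ have the same first vertex and the same last vertex. Consider the sets of cycles through $r$ in which every cycle has length at least $2k-1$ and any two cycles share only $r$. Choose such a set $\cZ$ with as many cycles as possible and, subject to this, with the largest sum of lengths. Let $\Gamma$ be the union of $r$ and the cycles in $\cZ$.

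Let $R$ be an ear of $\Gamma$ from $r$ to a vertex $y$. If $y=r$, then $|R|\le 2k-2$, as otherwise we could add $R$ to $\cZ$. If $y\ne r$ lies on $Z\in\cZ$, then $|R|\le |Z[r,y]|$, as otherwise we could replace $Z$ by $R+Z[y,r]$. The paths $R$ and $Z[r,y]$ cannot both have length at least $k$, so in this case $|R|\le k-1$. Ears that end at $r$ are handled symmetrically. Thus every ear that starts or ends at $r$ has at most $2k-3$ internal vertices.

As before, call a vertex $v\neq r$ of $Z\in\cZ$ \emph{late} if $|Z[v,r]|\le k-1$. A late vertex satisfies $|Z[r,v]|\ge k$. Let $xy$ be an arc with $x,y\ne r$, where $x$ lies on $Z$ and $y$ lies on another cycle $Z'\in\cZ$. If both $x$ and $y$ are late, then $Z[r,x]+xy$ and $Z'[r,y]$ form a subdivision of $C(k,\ell)$. If neither is late, then $Z[x,r]$ and $xy+Z'[y,r]$ form one. So exactly one end of such an arc is late.

Each cycle has $k-1$ late vertices, so $k-1$ colors suffice for all the late vertices. By Theorem~\ref{thm:ham} applied to each $D[V(Z)]$, another $k+\ell$ colors suffice for the other vertices of $V(\Gamma)\setminus\{r\}$. Lemma~\ref{lem:reduction} with $c=2k+\ell-1$ and $m=2k-3$ now gives the upper bound $12k+2\ell-14$.
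\end{proof}

\section{Final remarks and open problems}

Theorems~\ref{thm:bispindle} and~\ref{thm:twoblock} determine $b(k_1,k_2,k_3)$ and $t(k,\ell)$ only up to constant factors. For equal lengths they give
\[
3k-2\le b(k,k,k)\le 24k-22 \qquad\text{and}\qquad 2k-1\le t(k,k)\le 14k-14.
\]
We lose a factor of $2$ by coloring the even and odd levels separately, and we lose more by giving $S^+$, $S^-$ and $\Gamma$ disjoint sets of colors. An exact result would probably have to avoid both steps. The question of Addario-Berry, Havet and Thomass\'e, whether $t(k,\ell)=k+\ell-1$, is still open for large $k$ and $\ell$. One can likewise ask whether complete digraphs are extremal for bispindles: is $b(k_1,k_2,k_3)=k_1+k_2+k_3-2$ when all three lengths are large?

It would also be interesting to extend Corollary~\ref{cor:all} beyond bispindles. For which strong digraphs $H$ do the $H$-free strong digraphs have bounded chromatic number? A natural next case comes from the proof of Claim~\ref{clm:color}, where a cycle with two crossing chords is a subdivision of the strong tournament on four vertices. We do not know the answer when $H$ is an arbitrary subdivision of this tournament.

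\end{document}
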